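\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\def\weakto{\rightharpoonup}
\def\Div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\ran{\operatorname{ran}}
\def\loc{\mathrm{loc}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\eps{\varepsilon}
\newcommand{\dv}[1]{\,{\rm d}#1}

\begin{document}
\begin{center}
{\LARGE The sharp integrability condition in the div--curl lemma\\[1mm]
with divergence and curl compact in $W^{-1,1}$}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
Suppose that $u_k$, $v_k$ and $u_k\cdot v_k$ converge weakly in $L^1$ to $u$, $v$
and $h$, and that $\Div u_k$ and $\curl v_k$ are compact in $W^{-1,1}$. We prove that
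$\|h-u\cdot v\|_{L^1}\le C\liminf_{t\to0}\omega_u(t)\omega_v(t)/t$, where
$\omega_u$ and $\omega_v$ measure the equi-integrability of the two factors. The
bound is optimal, up to the constant, for every pair of moduli. This determines all
pairs of rearrangement-invariant spaces in which the div--curl lemma for
equi-integrable products holds. They need not be in duality. Both results extend to
multilinear null Lagrangians under constant rank constraints.
\end{minipage}
\end{center}

\section{Statement of the Theorems}

The div--curl lemma of Murat and Tartar \cite{Murat78,Murat81,Tartar79} identifies
the limit of $u_k\cdot v_k$ when $u_k$ and $v_k$ converge weakly in $L^p$ and $L^q$,
with $1<p<\infty$ and $1/p+1/q=1$, and $\Div u_k$ and $\curl v_k$ are compact in
$W^{-1,p}$ and $W^{-1,q}$. Conti, Dolzmann and M\"uller \cite{CDM} showed that
compactness in $W^{-1,1}$ is enough if the product is equi-integrable. Guerra,
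Rai\c{t}\u{a} and Schrecker \cite[Theorem A]{GRS} extended this to null Lagrangians
of degree $s$ under constant rank constraints, for sequences bounded in $L^s$. In both
results the exponents are those of H\"older's inequality.

Two lines of work go below these exponents. The div--curl lemmas of
\cite{BCM,BC,BanicaBurq} do so at the price of stronger assumptions on the divergence
and the curl, and in general the limit product is only a distribution. For exact
gradients, the pointwise and the distributional Jacobian still agree slightly below
$L^n$, for example in $L^n(\log L)^{-1}$, provided the former is integrable
\cite{IS,Greco,KZ}. Sharp Orlicz conditions in this context are given in
\cite{KKMOZ}, and weak continuity results in \cite{GIS,Molchanova}. For gradients in
$L^p$, $p<n$, cavitation destroys the weak continuity of the pointwise Jacobian
\cite{BallMurat84}.

In this note we determine exactly how much integrability of the factors is needed in
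the theorem of \cite{CDM}. Throughout, $\Omega\subset\R^n$ is open and bounded, with no
regularity of the boundary. We say that $T_k\to T$ in $W^{-l,1}_\loc(\Omega)$ if, for
every open $U\Subset\Omega$, we have $\langle T_k-T,\varphi\rangle\to0$ uniformly over
$\varphi\in C_0^\infty(U)$ with $\|D^l\varphi\|_\infty\le1$. This follows from
convergence in the dual of $W^{l,\infty}_0(\Omega)$. For $f\in L^1(\Omega)$ we denote
by $f^*$ the decreasing rearrangement of $|f|$ and set
\[
\omega(f,t)=\sup_{|A|\le t}\int_A|f|\dv x=\int_0^tf^*(s)\dv s\,,\qquad
f^{**}(t)=\frac{\omega(f,t)}{t}\,.
\]
A \emph{modulus} is a continuous, concave, nondecreasing function on $[0,\infty)$
which vanishes at $0$.

\begin{theorem}\label{thm1}
There are constants $C,c>0$, depending only on $n$, such that the following holds.

{\rm(i)} Suppose that
\begin{gather}
u_k\weakto u\quad\text{and}\quad v_k\weakto v\quad\text{weakly in }L^1(\Omega;\R^n)\,,
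\label{eqweak}\\
\Div u_k\to\Div u\quad\text{and}\quad\curl v_k\to\curl v\quad\text{in }
W^{-1,1}_\loc(\Omega)\,.\label{eqdivcurl}
\end{gather}
Set $\omega_u(t)=\limsup_k\omega(u_k,t)$ and $\omega_v(t)=\limsup_k\omega(v_k,t)$. If
$u_k\cdot v_k\weakto h$ weakly in $L^1(\Omega)$, then
\begin{equation}\label{eqmain}
\int_\Omega|h-u\cdot v|\dv x\le C\liminf_{t\to0}\frac{\omega_u(t)\,\omega_v(t)}{t}\,.
\end{equation}
In particular, if $u_k\cdot v_k$ is equi-integrable and the right-hand side of
\eqref{eqmain} is zero, then $u\cdot v\in L^1(\Omega)$ and
$u_k\cdot v_k\weakto u\cdot v$ weakly in $L^1(\Omega)$.

{\rm(ii)} Let $n\ge2$, let $\omega_1,\omega_2$ be moduli, and let
$0<\theta<\liminf_{t\to0}\omega_1(t)\omega_2(t)/t$. Then there are $u_k,v_k$ which
satisfy \eqref{eqweak} with $u,v\in C_0^\infty(\Omega;\R^n)$ and
\[
\Div u_k=0\,,\quad\curl v_k=0\,,\quad\omega(u_k,\cdot)\le\omega_1\,,\quad
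\omega(v_k,\cdot)\le\omega_2\quad\text{for all }k\,,
\]
such that $u_k\cdot v_k\weakto h$ weakly in $L^1(\Omega)$ and
$\int_\Omega|h-u\cdot v|\dv x\ge c\,\theta$.
\end{theorem}

Let $X$ and $Y$ be rearrangement-invariant Banach function spaces on $(0,|\Omega|)$ in
the sense of \cite{BS}, so that they have the Fatou property. We call $(X,Y)$
\emph{admissible} if $u_k\cdot v_k\weakto u\cdot v$ weakly in $L^1(\Omega)$ whenever
\eqref{eqweak} and \eqref{eqdivcurl} hold, $u_k^*$ is bounded in $X$, $v_k^*$ is bounded
in $Y$, and $u_k\cdot v_k$ is equi-integrable.

\begin{corollary}\label{cor1}
Let $n\ge2$. The pair $(X,Y)$ is admissible if and only if
\begin{equation}\label{eqXY}
\liminf_{t\to0}\,t\,f^{**}(t)\,g^{**}(t)=0\qquad\text{for all }f\in X,\ g\in Y\,.
\end{equation}
In particular:
\begin{enumerate}
\item[\rm(a)] For $1\le p,q\le\infty$, the pair $(L^p,L^q)$ is admissible if and only
if $1/p+1/q\le1$.
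\item[\rm(b)] For $1<p<\infty$, $1/p+1/q=1$ and $1\le r,s\le\infty$, the pair of Lorentz
spaces $(L^{p,r},L^{q,s})$ is admissible if and only if $\min\{r,s\}<\infty$.
\item[\rm(c)] For $1<p<\infty$, $1/p+1/q=1$ and $\alpha,\beta\in\R$, the pair
$(L^p(\log L)^{-\alpha},L^q(\log L)^{-\beta})$ is admissible if and only if
$\alpha/p+\beta/q\le1$.
\end{enumerate}
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Condition \eqref{eqXY} is sufficient also for $n=1$. The theorem of \cite{CDM} is
the case $X=L^p$, $Y=L^q$, $1<p<\infty$. Part (a) adds both endpoints. In (b) and (c)
H\"older's inequality would require $1/r+1/s\ge1$ and $\alpha/p+\beta/q\le0$. Beyond
these ranges the integrability of $u\cdot v$ is part of the conclusion.
\item In \eqref{eqweak}, boundedness in $L^1$ and convergence in $\mathcal D'$ would not
suffice. Let $S_k=\{x\colon kx_2\in(0,1/k)+\Z\}$, $e=(1,0,\dots,0)$,
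$u_k=k\chi_{S_k}e$ and $v_k=(1-\chi_{S_k})e$. Then $\Div u_k=0$, $u_k\to e$ in
$\mathcal D'$, and $v_k\to e$ boundedly and in $L^1$, but $u_k\cdot v_k=0$.
\item If $u_k\cdot v_k$ is only bounded in $L^1$, then \eqref{eqmain} holds for its
biting limits. Indeed, if $|E_k|\to0$ and
$\chi_{\Omega\setminus E_k}u_k\cdot v_k\weakto h$ in $L^1$, we may apply the theorem to
$\chi_{\Omega\setminus E_k}u_k$, which differs from $u_k$ by $o(1)$ in $L^1$.
\end{enumerate}
\end{remarks}

Theorem \ref{thm1} is a special case of a result for general constraints. Let $m\ge2$.
For $i=1,\dots,m$ let $\calA_i=\sum_{|\alpha|=l_i}A_{i,\alpha}\partial^\alpha$ be an
operator of order $l_i\ge1$ with constant real coefficients, acting on maps into a
finite-dimensional Euclidean space $V_i$. We assume that the symbol
$\calA_i(\xi)=\sum_\alpha A_{i,\alpha}\xi^\alpha$ has constant rank for
$\xi\in\R^n\setminus\{0\}$. Let $V=V_1\times\dots\times V_m$. We call
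$w=(w^1,\dots,w^m)$ \emph{$\calA$-free} if $\calA_iw^i=0$ for all $i$. Finally, let
$N\colon V\to\R$ be an $m$-linear null Lagrangian, that is,
\begin{equation}\label{eqnull}
\int_{\T^n}N(z)\dv x=N\Bigl(\int_{\T^n}z\dv x\Bigr)
\quad\text{for all $\calA$-free }z\in C^\infty(\T^n;V)\,,
\end{equation}
where $\T^n=\R^n/\Z^n$. By mollification, \eqref{eqnull} extends to $z\in L^\infty$.

\begin{theorem}\label{thm2}
There are constants $C,c>0$, depending only on the $\calA_i$ and on $N$, such that the
following holds.

{\rm(i)} Suppose that $w_k\weakto w$ weakly in $L^1(\Omega;V)$, that
$\calA_iw_k^i\to\calA_iw^i$ in $W^{-l_i,1}_\loc(\Omega)$ for all $i$, and that
$N(w_k)\weakto h$ weakly in $L^1(\Omega)$. Set
$\omega_i(t)=\limsup_k\omega(w^i_k,t)$. Then
\begin{equation}\label{eqgeneral}
\int_\Omega|h-N(w)|\dv x\le C\,\Theta\,,\qquad\text{where}\quad
\Theta=\liminf_{t\to0}\,t^{1-m}\prod_{i=1}^m\omega_i(t)\,.
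\end{equation}

{\rm(ii)} Assume that $N(e_1,\dots,e_m)\ne0$ for some $e_i\in\ker\calA_i(\xi_i)$,
$\xi_i\ne0$. Let $\omega_1,\dots,\omega_m$ be moduli, define $\Theta$ as in
\eqref{eqgeneral}, and let $0<\theta<\Theta$. Then there are $\calA$-free
$w_k\in L^1(\Omega;V)$ with $\omega(w_k^i,\cdot)\le\omega_i$ for all $i$ and $k$, such
that $w_k\weakto w\in C_0^\infty(\Omega;V)$ and $N(w_k)\weakto h$ weakly in $L^1$, and
\[
\int_\Omega|h-N(w)|\dv x\ge c\,\theta\,.
\]
\end{theorem}

A homogeneous polynomial null Lagrangian of degree $s$ for a single operator is covered
by (i): its polarization satisfies \eqref{eqnull}, and one takes $w_k^1=\dots=w_k^s$.
The result of \cite{GRS} for equi-integrable null Lagrangians therefore holds with the
$L^s$ bound replaced by $\liminf_{t\to0}t^{1-s}\omega_1(t)^s=0$. We do not determine the
best constants in Theorems \ref{thm1} and \ref{thm2}, and we do not know whether the
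constant rank assumption can be removed.

The main idea for (i) is to truncate all factors at the same time, the $i$-th at the
height $\omega_i(t)/t$, while preserving the constraints. For gradients this is the
Lipschitz truncation used in \cite{Zhang,CDM}, and for closed forms it was constructed
by Schiffer \cite{Schiffer}. Here the truncated field only needs to be close to the
original one in $L^1$. In the language of interpolation theory this is $K$-closedness in
$(L^1,L^\infty)$. It follows for all constant rank operators from the method of Bourgain
\cite{Bourgain} and the gluing argument of Wolff \cite{Wolff} and Kislyakov and Xu
\cite{KX}. Lemmas \ref{lem1} and \ref{lem2} below are an adaptation of their ideas, proved
in full because we need a variant for approximate constraints. The reduction to the
torus follows the blow-up method of \cite{FM}. The examples in (ii) are staircase
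laminates, a device introduced in \cite{Faraco,CFM}; we choose the direction of each
step according to the given moduli.

The corollary on planar determinants in \cite{CDM} now extends to all dimensions and
below the natural exponent.

\begin{corollary}\label{cor2}
Let $n\ge2$ and let $\varphi_k\in W^{1,1}(\Omega;\R^n)$ satisfy
$\nabla\varphi_k=G_k+B_k$, with $B_k\to0$ strongly and $G_k\weakto G$ weakly in $L^1$.
Assume that $G_k$ is bounded in $L^n(\log L)^{-1}$ or in $L^{n,r}$ for some $r<\infty$.
If $\det\nabla\varphi_k$ is equi-integrable, then $\det\nabla\varphi_k\weakto\det G$
weakly in $L^1(\Omega)$.
\end{corollary}

\section{Proofs}

We first treat truncation on the torus. For $\lambda>0$ let
$\tau_\lambda a=\min\{1,\lambda/|a|\}\,a$, so that
$|a-\tau_\lambda a|=(|a|-\lambda)_+$. We write $\|\cdot\|_p$ for the norm of $L^p(\T^n)$.

We use the following standard facts \cite{CZ,Stein}. Let $T$ be a Fourier multiplier
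operator on $\T^n$ whose symbol agrees on $\Z^n\setminus\{0\}$ with a function that is
smooth and $0$-homogeneous on $\R^n\setminus\{0\}$. Then $T$ is bounded on $L^p$ for
$1<p<\infty$ and is of weak type $(1,1)$. Moreover, for $f\in L^2$ and
$\sigma>\|f\|_1$, the Calder\'on--Zygmund decomposition gives $f=g+d$ and a set
$E\subset\T^n$ with
\begin{equation}\label{eqCZ}
\|g\|_\infty\le C\sigma\,,\qquad
\|g\|_1+\|d\|_1+\sigma|E|+\int_{\T^n\setminus E}|Td|\dv x\le C\|f\|_1\,.
\end{equation}

Fix $i$, and let $\calA_i(\xi)^\dagger$ be the Moore--Penrose inverse of the symbol.
Since the rank is constant, it is smooth for $\xi\ne0$. Let $Q=Q_i$ be the multiplier
operator with symbol $\calA_i(\xi)^\dagger\calA_i(\xi)$ for $\xi\ne0$ and $0$ for
$\xi=0$, and let $P=I-Q$. These are complementary orthogonal projections in
$L^2(\T^n;V_i)$ to which the above facts apply, and $Qz=0$ if and only if $\calA_iz=0$.
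In the next two lemmas all functions belong to $L^2(\T^n;V_i)$, and the constants depend
only on $\calA_i$.

\begin{lemma}\label{lem1}
Let $T\in\{P,Q\}$ and $\delta,b,\lambda>0$.
\begin{enumerate}
\item[\rm(i)] Let $z=z_0+z_1$ with $\|z_0\|_1\le\delta$ and $\|z_1\|_2\le b$, and assume
that $|\{|Tz|>\delta\}|\le\delta^2/b^2$. Then there is $z'\in\ker T$ with
$\|z-z'\|_1\le C\delta$ and $\|z'\|_2\le Cb$.
\item[\rm(ii)] Let $z=z_0+z_1\in\ker T$ with $\|z_0\|_2\le b$ and
$\|z_1\|_\infty\le\lambda$. Then there is $z'\in\ker T$ with $\|z-z'\|_2\le Cb$ and
$\|z'\|_\infty\le C\lambda$.
\item[\rm(iii)] For every $z\in\ker T$ there is $z'\in\ker T$ with
$\|z-z'\|_1\le C\|z\|_2^2/\lambda$ and $\|z'\|_\infty\le C\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $b\le\delta$, take $z'=0$. Otherwise write $z_0=g+d$ as in \eqref{eqCZ}, with
$\sigma=b^2/\delta$. Then $\|g\|_2^2\le C\sigma\delta$, so $y=g+z_1$ satisfies
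$\|y\|_2\le Cb$. Set $z'=y-Ty$, so that $z-z'=d+Ty$. The set
$E'=E\cup\{|Tz|>\delta\}$ has measure at most $C\delta^2/b^2$, and hence
$\int_{E'}|Ty|\le|E'|^{1/2}\|y\|_2\le C\delta$. Outside $E'$ we have
$|Ty|=|Tz-Td|\le\delta+|Td|$. The assertion follows from \eqref{eqCZ}.

(ii) Consider on $L^2$ the norm
\[
\|\varphi\|_*=\inf\{\lambda\|\varphi_0\|_1+b\|\varphi_1\|_2\colon
\varphi=\varphi_0+\varphi_1\}\,.
\]
Let $\varphi\in\ran T=\ker(I-T)$. By (i), applied to $I-T$, we may take
$\varphi_0,\varphi_1\in\ran T$ in the infimum at the cost of a constant factor. Since $z$
is orthogonal to $\ran T$,
\[
|\langle z_1,\varphi\rangle|=|\langle z_1,\varphi_0\rangle-\langle z_0,\varphi_1\rangle|
\le\lambda\|\varphi_0\|_1+b\|\varphi_1\|_2\,.
\]
Thus $|\langle z_1,\varphi\rangle|\le C\|\varphi\|_*$ on $\ran T$. Extend this functional
to $L^2$ with the same bound, by the Hahn--Banach theorem. As
$\|\varphi\|_*\le\min\{\lambda\|\varphi\|_1,b\|\varphi\|_2\}$, the extension is
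represented by a function $g$ with $\|g\|_\infty\le C\lambda$ and $\|g\|_2\le Cb$. Then
$z'=z_1-g$ is orthogonal to $\ran T$ and satisfies both estimates.

(iii) Let $b\ge\|z\|_2$. Write $z=y_1+y_2$, where $y_1=(I-T)(z\chi_{\{|z|>\lambda\}})$
and $y_2=(I-T)(z\chi_{\{|z|\le\lambda\}})$. Both lie in $\ker T$, and boundedness of $T$
on $L^{3/2}$ and $L^3$ gives
\[
\int|y_1|^{3/2}\le Cb^2\lambda^{-1/2}\,,\qquad\int|y_2|^3\le Cb^2\lambda\,.
\]
For $\eps\in(0,1)$ it follows that
\begin{gather*}
\int_{\{|y_1|>\eps\lambda\}}|y_1|\le C\eps^{-1/2}\frac{b^2}{\lambda}\,,\qquad
\int_{\{|y_1|\le\eps\lambda\}}|y_1|^2\le C\eps^{1/2}b^2\,,\\
\int_{\{|y_2|>\lambda/\eps\}}|y_2|^2\le C\eps b^2\,.
\end{gather*}
We apply (i) to $y_1$, split at the height $\eps\lambda$, and (ii) to $y_2$, split at the
height $\lambda/\eps$. This gives $z=\alpha+\beta+\gamma$ with
$\alpha,\beta,\gamma\in\ker T$ and
\[
\|\alpha\|_1\le C\eps^{-1/2}b^2/\lambda\,,\qquad\|\beta\|_2\le C\eps^{1/4}b\,,\qquad
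\|\gamma\|_\infty\le C\lambda/\eps\,.
\]
Fix $\eps$ so that $C\eps^{1/4}\le1/2$, and repeat the argument with
$(\beta,b/2,\lambda/2)$ in place of $(z,b,\lambda)$. Iteration yields
$z=\sum_{j\ge0}(\alpha_j+\gamma_j)$, with terms in $\ker T$,
$\|\alpha_j\|_1\le C2^{-j}b^2/\lambda$ and $\|\gamma_j\|_\infty\le C2^{-j}\lambda$. We
start from $b=\|z\|_2$ (the case $z=0$ is trivial) and take $z'=\sum_j\gamma_j$.
\end{proof}

\begin{lemma}\label{lem2}
For every $z\in\ker Q$ and $\lambda>0$ there is $\widetilde z\in\ker Q$ with
\[
\|\widetilde z\|_\infty\le C\lambda\,,\qquad
\|z-\widetilde z\|_1\le C\int_{\T^n}(|z|-\lambda)_+\dv x\,.
\]
\end{lemma}

\begin{proof}
Let $z_1=\tau_\lambda z$, $z_0=z-z_1$ and $\delta=\|z_0\|_1$. We may assume $\delta>0$.
The function $y=Qz_1=-Qz_0$ lies in $\ker P$. For $\mu>0$, Lemma \ref{lem1}(iii) gives
$y'\in\ker P$ with $\|y-y'\|_1\le C_0\|y\|_2^2/\mu$ and $\|y'\|_\infty\le C_0\mu$. Hence
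\[
\|y\|_2^2=\langle z_1,y-y'\rangle-\langle z_0,y'\rangle
\le C_0\frac\lambda\mu\|y\|_2^2+C_0\delta\mu\,.
\]
With $\mu=2C_0\lambda$ we obtain $\|y\|_2\le Cb$, where $b=(\lambda\delta)^{1/2}$.

Lemma \ref{lem1}(ii), applied to $-y+z_1\in\ker Q$, gives $\gamma\in\ker Q$ with
$\|\gamma\|_\infty\le C\lambda$ and $\|z_1-\gamma\|_2\le Cb$. Lemma \ref{lem1}(i),
applied to $z-\gamma=z_0+(z_1-\gamma)\in\ker Q$, gives $\beta\in\ker Q$ with
$\|z-\gamma-\beta\|_1\le C\delta$ and $\|\beta\|_2\le Cb$. Finally, Lemma
\ref{lem1}(iii) gives $\beta'\in\ker Q$ with $\|\beta'\|_\infty\le C\lambda$ and
$\|\beta-\beta'\|_1\le Cb^2/\lambda=C\delta$. Set $\widetilde z=\gamma+\beta'$.
\end{proof}

Next we pass from approximate constraints in $\Omega$ to exact constraints on $\T^n$.
Recall the fundamental theorem on Young measures (see \cite[Section 2]{FM}). A sequence
$w_k$ that is bounded in $L^1(\Omega;V)$ has a subsequence which generates a family
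$(\nu_x)_{x\in\Omega}$ of probability measures on $V$. If $g$ is continuous and $g(w_k)$
is equi-integrable, then $g\in L^1(\nu_x)$ for a.e.\ $x$, and $g(w_k)$ converges weakly
in $L^1$ to $x\mapsto\langle\nu_x,g\rangle$. If $w_k$ converges weakly in $L^1$, this
applies to every Lipschitz function $g$.

\begin{lemma}\label{lem3}
Suppose that $w_k\weakto w$ weakly in $L^1(\Omega;V)$, that
$\calA_iw_k^i\to\calA_iw^i$ in $W^{-l_i,1}_\loc(\Omega)$ for all $i$, and that $w_k$
generates $(\nu_x)$. Then for a.e.\ $x\in\Omega$ there are $\calA$-free
$z_j\in L^2(\T^n;V)$ such that
\begin{equation}\label{eqlaw}
\int_{\T^n}g(z_j)\dv\zeta\to\langle\nu_x,g\rangle\qquad
\text{for every Lipschitz function }g\colon V\to\R\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be a countable family of Lipschitz functions which contains a dense
subset of $C_0(V)$ and the functions $(|a|-R)_+$, $R=0,1,2,\dots$ It suffices to verify
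\eqref{eqlaw} for $g\in\mathcal G$. Indeed, it then holds for all bounded continuous
functions, and $|g(a)-g(\tau_Ra)|\le\operatorname{Lip}(g)(|a|-R)_+$. Let $x$ be a
Lebesgue point of $w$ and of $\langle\nu_{(\cdot)},g\rangle$ for all $g\in\mathcal G$.

Let $K=(-\frac12,\frac12)^n$. Choose $r_j\to0$ with $x+r_j\overline K\subset\Omega$, and
$\chi_j\in C_0^\infty(K;[0,1])$ with $\chi_j\to1$ pointwise. Define
\[
y_{j,k}(\zeta)=w(x)+\chi_j(\zeta)\,(w_k-w)(x+r_j\zeta)\,,\qquad\zeta\in K\,,
\]
and extend it periodically. We have
\[
|y_{j,k}-w_k(x+r_j\,\cdot)|\le(1-\chi_j)|w_k(x+r_j\,\cdot)|
+|w(x)-\chi_jw(x+r_j\,\cdot)|\,.
\]
Since $|w_k|\weakto\langle\nu_{(\cdot)},|\cdot|\rangle$, the integral over $K$ of the
right-hand side tends to zero if first $k\to\infty$ and then $j\to\infty$. By the choice
of $x$ it follows that
\begin{equation}\label{eqdiag}
\lim_{j\to\infty}\limsup_{k\to\infty}
\Bigl|\int_{\T^n}g(y_{j,k})\dv\zeta-\langle\nu_x,g\rangle\Bigr|=0
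\qquad\text{for all }g\in\mathcal G\,.
\end{equation}

Now fix $i$ and $j$, and write $l=l_i$. We claim that
\begin{equation}\label{eqtorus}
\sup\Bigl\{\int_{\T^n}y^i_{j,k}\cdot\calA_i^*\varphi\dv\zeta\colon
\varphi\in C^\infty(\T^n),\ \|D^l\varphi\|_\infty\le1\Bigr\}\to0
\quad\text{as }k\to\infty\,.
\end{equation}
We may take $\varphi$ with mean zero, and then $\|\varphi\|_{C^l}\le C$. The constant
$w(x)$ does not contribute. Write
$\chi_j\calA_i^*\varphi=\calA_i^*(\chi_j\varphi)+L\varphi$, where $L$ has order at most
$l-1$ and smooth coefficients. The contribution of the first term tends to zero uniformly
in $\varphi$, by the convergence in $W^{-l,1}_\loc$. So does that of the second, because
the functions $L\varphi$ form a precompact subset of $C(\overline K)$ and
$w_k-w\weakto0$ in $L^1$. This proves \eqref{eqtorus}.

By \eqref{eqtorus} and the theorems of Hahn--Banach and Riesz,
$\calA_iy^i_{j,k}=\sum_{|\alpha|=l}\partial^\alpha\mu_\alpha$ with measures $\mu_\alpha$
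whose total variations tend to zero as $k\to\infty$. We choose $k=k(j)$ large, using
\eqref{eqdiag}, and mollify on a sufficiently small scale. This gives
$y_j\in C^\infty(\T^n;V)$ which satisfy \eqref{eqlaw} and, for each $i$,
\[
\calA_iy_j^i=\sum_{|\alpha|=l_i}\partial^\alpha f^i_{j,\alpha}\,,\qquad
f^i_{j,\alpha}\in C^\infty(\T^n)\,,\quad\|f^i_{j,\alpha}\|_1\to0\ \text{ as }j\to\infty\,.
\]
Then $Q_iy_j^i=\sum_\alpha T_\alpha f^i_{j,\alpha}$, where $T_\alpha$ has the smooth
$0$-homogeneous symbol $\xi^\alpha\calA_i(\xi)^\dagger$. By the weak type estimate,
$Q_iy_j^i\to0$ in measure.

Given $\delta>0$, use \eqref{eqlaw} to choose $b$ such that
$\|y_j^i-\tau_by_j^i\|_1\le\delta$ for all large $j$. For large $j$ we also have
$|\{|Q_iy_j^i|>\delta\}|\le\delta^2/b^2$. By Lemma \ref{lem1}(i), the $L^1$ distance from
$y_j^i$ to $\ker Q_i$ is then at most $C\delta$. As $\delta$ was arbitrary, there are
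$z_j^i\in\ker Q_i$ with $\|y_j^i-z_j^i\|_1\to0$, and \eqref{eqlaw} passes from $y_j$ to
$z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
We pass to a subsequence which generates a Young measure $(\nu_x)$, and keep the
functions $\omega_i$ of the original sequence. For a.e.\ $x$ we have $N\in L^1(\nu_x)$,
$h(x)=\langle\nu_x,N\rangle$ and $w(x)=\langle\nu_x,\mathrm{id}\rangle$. If
$\omega_i(t)=0$ for some $i$ and some $t>0$, then $w_k^i\to0$ in $L^1$. In this case
$a_i=0$ for $\nu_x$-a.e.\ $a$, and $h=0=N(w)$. We therefore assume $\omega_i(t)>0$ for all
$i$ and $t>0$. The argument has three steps.

\emph{Step 1: A pointwise estimate.}
For $\lambda=(\lambda_1,\dots,\lambda_m)\in(0,\infty)^m$ set
\begin{gather*}
\tau_\lambda a=(\tau_{\lambda_1}a_1,\dots,\tau_{\lambda_m}a_m)\,,\qquad
\delta_i(x,\lambda_i)=\int_V(|a_i|-\lambda_i)_+\dv\nu_x(a)\,,\\
\Delta(x,\lambda)=\bigl|\langle\nu_x,N\circ\tau_\lambda\rangle
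-N(\langle\nu_x,\tau_\lambda\rangle)\bigr|\,.
\end{gather*}
We claim that, for a.e.\ $x$ and all $\lambda$,
\begin{equation}\label{eqpointwise}
\Delta(x,\lambda)\le C\lambda_1\cdots\lambda_m
\sum_{i=1}^m\frac{\delta_i(x,\lambda_i)}{\lambda_i}\,.
\end{equation}
Let $z_j$ be given by Lemma \ref{lem3}, and let $\widetilde z_j^{\,i}$ be the truncation
of $z_j^i$ at the height $\lambda_i$ given by Lemma \ref{lem2}. By \eqref{eqlaw},
\[
\|\widetilde z_j^{\,i}\|_\infty\le C\lambda_i\,,\qquad
\limsup_{j\to\infty}\|\widetilde z_j^{\,i}-\tau_{\lambda_i}z_j^i\|_1
\le C\delta_i(x,\lambda_i)\,.
\]
If $a,a'\in V$ satisfy $|a_i|,|a_i'|\le C\lambda_i$ for all $i$, multilinearity gives
\[
|N(a)-N(a')|\le C\lambda_1\cdots\lambda_m\sum_{i=1}^m\frac{|a_i-a_i'|}{\lambda_i}\,.
\]
We apply this to the values of $\tau_\lambda z_j$ and $\widetilde z_j$, and also to their
averages. Since $\int N(\widetilde z_j)=N(\int\widetilde z_j)$ by \eqref{eqnull}, we find
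that $\limsup_j|\int N(\tau_\lambda z_j)-N(\int\tau_\lambda z_j)|$ is bounded by the
right-hand side of \eqref{eqpointwise}. The maps $\tau_\lambda$ and $N\circ\tau_\lambda$
are Lipschitz, so \eqref{eqlaw} yields \eqref{eqpointwise}.

\emph{Step 2: Choice of the heights.}
For $t>0$ let $\lambda_i(t)=\omega_i(t)/t$. Consider $f\in L^1(\Omega)$, $\mu>0$ and
$A=\{|f|>\mu\}$. If $|A|\le t$, then $\int_A|f|\le\omega(f,t)$. If $|A|>t$, then
$\int_A|f|\le|A|\,\omega(f,t)/t$, because $\omega(f,\cdot)$ is concave. In both cases
\[
\int_\Omega(|f|-\mu)_+\dv x\le\omega(f,t)
+|\Omega|\Bigl(\frac{\omega(f,t)}t-\mu\Bigr)_+\,.
\]
Taking $f=w_k^i$ and $\mu=\lambda_i(t)$ and letting $k\to\infty$, we obtain
\begin{equation}\label{eqtail}
\int_\Omega\delta_i(x,\lambda_i(t))\dv x\le\omega_i(t)=t\lambda_i(t)\,.
\end{equation}
Integration of \eqref{eqpointwise} now gives
\begin{equation}\label{eqintegrated}
\int_\Omega\Delta(x,\lambda(t))\dv x\le C\,t\,\lambda_1(t)\cdots\lambda_m(t)
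=C\,t^{1-m}\prod_{i=1}^m\omega_i(t)\,.
\end{equation}

\emph{Step 3: Removal of the truncation.}
As $t$ decreases to $0$, $\lambda_i(t)$ increases to a limit
$\overline\lambda_i\in(0,\infty]$, and $\omega_i(t)\to0$ because $w_k$ is
equi-integrable. If $\overline\lambda_i<\infty$, then \eqref{eqtail} shows that
$\delta_i(x,\overline\lambda_i)=0$ for a.e.\ $x$, that is,
$|a_i|\le\overline\lambda_i$ for $\nu_x$-a.e.\ $a$. In either case, for a.e.\ $x$ we have
$\tau_{\lambda(t)}a\to a$ for $\nu_x$-a.e.\ $a$. Moreover $|\tau_\lambda a|\le|a|$ and, by
multilinearity, $|N(\tau_\lambda a)|\le|N(a)|$. By dominated convergence,
\[
\Delta(x,\lambda(t))\to|h(x)-N(w(x))|\qquad\text{as }t\to0\,,\quad\text{for a.e.\ }x\,.
\]
Fatou's lemma and \eqref{eqintegrated} give \eqref{eqgeneral}.
\end{proof}

\begin{remark}
Estimate \eqref{eqpointwise} also allows the exponent in \cite{CDM} to be an arbitrary
measurable function $p\colon\Omega\to(1,\infty)$. Assume \eqref{eqweak} and
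\eqref{eqdivcurl}, that $u_k\cdot v_k$ is equi-integrable, and that
$\int_\Omega(|u_k|^{p(x)}+|v_k|^{q(x)})\dv x$ is bounded, where $1/p(x)+1/q(x)=1$. By lower
semicontinuity, $|a_1|^{p(x)}+|a_2|^{q(x)}$ is $\nu_x$-integrable for a.e.\ $x$. With
$\lambda=(R^{1/p(x)},R^{1/q(x)})$ we have
$\lambda_2\delta_1\le\int_{\{|a_1|>\lambda_1\}}|a_1|^{p(x)}\dv\nu_x\to0$ as $R\to\infty$,
and likewise $\lambda_1\delta_2\to0$. Hence $u_k\cdot v_k\weakto u\cdot v$ in $L^1$.
\end{remark}

For the examples we use Rai\c{t}\u{a}'s theorem \cite{Raita}: since $\calA_i$ has constant
rank, there is a homogeneous operator $\calB_i$ with constant coefficients such that
$\ran\calB_i(\xi)=\ker\calA_i(\xi)$ for all $\xi\ne0$. In particular $\calA_i\calB_i=0$.
After composing with the Laplacian we may assume that its order $r_i$ is positive. The
following building block is standard.

\begin{lemma}\label{lem4}
Let $e\in\ker\calA_i(\xi)$ with $\xi\ne0$ and $|e|=1$, let $G\subset\R^n$ be open and
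bounded, and let $\eps>0$. Then there are $\phi\in C_0^\infty(G;V_i)$ and disjoint open
sets $G^\pm\subset G$ such that $\calA_i\phi=0$, $\int\phi=0$, $|\phi|\le2$, and
\[
\phi=\pm e\ \text{ on }G^\pm\,,\qquad|G^\pm|\le\tfrac12|G|\,,\qquad
|G\setminus(G^+\cup G^-)|\le\eps\,.
\]
\end{lemma}

\begin{proof}
Write $e=\calB_i(\xi)\eta$. Let $g$ be smooth and $1$-periodic, with mean zero and
$|g|\le1$, such that $g=\pm1$ on open intervals $I^\pm$ of length $\frac12-\delta$. Let $H$
be periodic with $H^{(r_i)}=g$. Choose an open set $G'\Subset G$ with
$|G\setminus G'|\le\delta$, and $\chi\in C_0^\infty(G;[0,1])$ with $\chi=1$ on $G'$. Then
\[
\phi=\calB_i\bigl[R^{-r_i}\chi(x)H(Rx\cdot\xi)\eta\bigr]
=\chi(x)\,g(Rx\cdot\xi)\,e+O(1/R)\,,
\]
and the error term vanishes on $G'$. The measures of the sets
$G^\pm=\{x\in G'\colon Rx\cdot\xi\in I^\pm+\Z\}$ tend to $(\frac12-\delta)|G'|$ as
$R\to\infty$. It suffices to take $\delta$ small and then $R$ large.
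\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We may assume $|e_i|=1$, and we set $\kappa=|N(e_1,\dots,e_m)|>0$. The functions
$\rho_i(t)=\omega_i(t)/t$ are nonincreasing. Choose $t_0>0$ so small that
\begin{equation}\label{eqrho}
\rho_1(t)\cdots\rho_m(t)\ge\theta/t\qquad\text{for }0<t\le t_0\,,
\end{equation}
and that there is an open cube $U$ of volume $t_0$ whose concentric double $2U$ is
contained in $\Omega$. Let $t_j=2^{-j}t_0$. We proceed in three steps.

\emph{Step 1: Choice of the amplitudes.}
We construct numbers $s_i(j)>0$, $j\ge0$, with
\begin{equation}\label{eqamp}
s_i(j)\le\rho_i(t_j)\,,\qquad t_j\,s_1(j)\cdots s_m(j)=2^{-m}\theta\,.
\end{equation}
For $j=0$ this is possible by \eqref{eqrho}. If \eqref{eqamp} holds for $j$, then there is
an index $i=i(j)$ with $2s_i(j)\le\rho_i(t_j)$, since otherwise
$\prod_i\rho_i(t_j)<\theta/t_j$. We set $s_i(j+1)=2s_i(j)$ for $i=i(j)$ and
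$s_i(j+1)=s_i(j)$ for all other $i$. Then \eqref{eqamp} holds for $j+1$, and
\begin{equation}\label{eqtelescope}
t_js_i(j)-t_{j+1}s_i(j+1)=
\begin{cases}0&\text{if }i=i(j)\,,\\ t_{j+1}s_i(j)&\text{if }i\ne i(j)\,.\end{cases}
\end{equation}
In particular $s_i(j)$ is nondecreasing and $t_js_i(j)$ is nonincreasing in $j$.

\emph{Step 2: The staircase.}
Let $\eps\in(0,1/6]$, to be fixed below. Set $G_0=U$ and
$W_0=(s_1(0)e_1,\dots,s_m(0)e_m)$ on $U$. Suppose that $W_j^i=s_i(j)e_i$ for all $i$ on an
open set $G_j$ with $|G_j|\le t_j$. We apply Lemma \ref{lem4} on $G_j$, with the vector
$e_{i(j)}$ and the tolerance $\eps2^{-j}t_j$, and obtain $W_{j+1}$ by adding
$s_{i(j)}(j)\phi$ to the component $i(j)$ of $W_j$. Set $G_{j+1}=G_j^+$, $Z_j=G_j^-$ and
$R_j=G_j\setminus(G_{j+1}\cup Z_j)$. Then the inductive assumption holds for $j+1$.

The sets $Z_j$, $R_j$, $j\ge0$, partition $U$ up to a null set. Define $W=W_{j+1}$ on
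$Z_j\cup R_j$. On $Z_j$ the component $i(j)$ of $W$ vanishes, the others equal
$s_i(j)e_i$, and $|Z_j|\le t_{j+1}$. On $R_j$ we have $|W^i|\le3s_i(j)$, and
$|R_j|\le\eps2^{-j}t_j$. By \eqref{eqtelescope}, for all $J\ge0$,
\begin{equation}\label{eqWtail}
\int_{G_J}|W^i|\dv x\le\sum_{j\ge J,\ i(j)\ne i}t_{j+1}s_i(j)
+3\eps\sum_{j\ge J}2^{-j}t_js_i(j)\le2t_Js_i(J)\,.
\end{equation}
Since $W=W_J$ outside $G_J$, it follows that
$\|W^i-W^i_J\|_{L^1(U)}\le3t_Js_i(J)\le3\omega_i(t_J)\to0$. Therefore $\psi=W-W_0$,
extended by zero, is $\calA$-free on $\R^n$ and has integral zero.

Let $A\subset U$ with $t_{J+1}<|A|\le t_J$. Outside $G_J$ we have $|W^i|\le3s_i(J)$, and so
\eqref{eqWtail}, \eqref{eqamp} and the concavity of $\omega_i$ give
\begin{equation}\label{eqWmod}
\int_A|W^i|\dv x\le5t_Js_i(J)\le5\omega_i(t_J)\le10\,\omega_i(|A|)\,.
\end{equation}
Finally, $N(W)=0$ on every $Z_j$. By \eqref{eqamp},
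\[
\int_U|N(W)|\dv x\le\sum_{j\ge0}\eps2^{-j}t_j\,3^m\|N\|\prod_{i=1}^ms_i(j)
=2\eps\,3^m\|N\|\,2^{-m}\theta\,,
\]
whereas $|U|\,|N(W_0)|=\kappa2^{-m}\theta$. We fix $\eps$ with
$2\eps3^m\|N\|\le\kappa/2$ and obtain
\begin{equation}\label{eqgap}
\Bigl|\int_U\bigl(N(W)-N(W_0)\bigr)\dv x\Bigr|\ge2^{-m-1}\kappa\,\theta\,.
\end{equation}

\emph{Step 3: The oscillating sequence.}
Assume that $U$ is centred at the origin, and let $\ell$ be its side length. Fix
$\chi\in C_0^\infty((-1,1)^n)$ with $\chi=1$ on $[-\frac12,\frac12]^n$, write
$e_i=\calB_i(\xi_i)\eta_i$, and set
\[
w^i=\frac{s_i(0)}{r_i!}\,\calB_i\bigl[\chi(x/\ell)\,(x\cdot\xi_i)^{r_i}\eta_i\bigr]\,.
\]
Then $w\in C_0^\infty(2U;V)$ is $\calA$-free and $w=W_0$ on $U$. By scaling,
$|w^i|\le Cs_i(0)\le C\rho_i(t_0)$ with $C$ independent of $\ell$. Hence, for every
measurable set $A$,
\begin{equation}\label{eqwmod}
\int_A|w^i|\dv x\le C\rho_i(t_0)\min\{|A|,2^nt_0\}\le2^nC\,\omega_i(|A|)\,.
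\end{equation}
Divide $U$ into $k^n$ congruent cubes. Define $w_k$ by adding to $w$, on each of them, a
copy of $\psi$ with the independent variable rescaled. Then $w_k$ is $\calA$-free, equals
$w$ outside $U$, and has the same distribution as $W$ on $U$. By \eqref{eqWmod} and
\eqref{eqwmod}, $\omega(w_k^i,\cdot)\le C_1\omega_i$, where $C_1$ depends only on the
$\calA_i$ and the chosen $e_i,\xi_i,\eta_i$. By the Riemann--Lebesgue lemma,
$w_k\weakto w$ and $N(w_k)\weakto h$ weakly in $L^1(\Omega)$, where $h$ equals the average
of $N(W)$ on $U$ and $h=N(w)$ elsewhere. In view of \eqref{eqgap}, the sequence $w_k/C_1$
has all the required properties, with $c=2^{-m-1}\kappa C_1^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $m=2$, $\calA_1=\Div$, $\calA_2=\curl$ and $N(a_1,a_2)=a_1\cdot a_2$. The symbols have
ranks $1$ and $n-1$, and \eqref{eqnull} follows by integration by parts. Thus
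\eqref{eqmain} is a case of \eqref{eqgeneral}. If $u_k\cdot v_k$ is equi-integrable, every
subsequence has a further subsequence which converges weakly in $L^1$. Passing to a
subsequence does not increase $\omega_u$ and $\omega_v$, so the last assertion of (i)
follows. If $n\ge2$, any unit vector $e$ lies in $\ker\calA_1(\xi)$ for $\xi\perp e$ and in
$\ker\calA_2(e)$, and $N(e,e)=1$. Hence Theorem \ref{thm2}(ii) gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Assume \eqref{eqXY}, and let $u_k,v_k$ be as in the definition of admissibility. By Helly's
theorem, every subsequence has a further subsequence along which $u_k^*\to f$ and
$v_k^*\to g$ a.e., with $f$ and $g$ nonincreasing. The Fatou property gives $f\in X$ and
$g\in Y$. By \eqref{eqweak} the rearrangements are equi-integrable, so along this
subsequence $\omega_u(t)=tf^{**}(t)$ and $\omega_v(t)=tg^{**}(t)$. Theorem \ref{thm1}(i)
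shows that the pair is admissible.

If \eqref{eqXY} fails for some $f\in X$ and $g\in Y$, we apply Theorem \ref{thm1}(ii) with
$\omega_1(t)=tf^{**}(t)$ and $\omega_2(t)=tg^{**}(t)$. Then $u_k^{**}\le f^{**}$ and
$v_k^{**}\le g^{**}$. These inequalities imply $\|u_k^*\|_X\le\|f\|_X$ and
$\|v_k^*\|_Y\le\|g\|_Y$, see \cite[Chapter 2, Section 4]{BS}. Hence the pair is not
admissible.

It remains to examine \eqref{eqXY} in the three examples. If $f\in L^{p,r}$ with
$1<p<\infty$, then $t^{1/p}f^{**}(t)$ is bounded, and it tends to zero as $t\to0$ if
$r<\infty$. Also $tf^{**}(t)\to0$ for $f\in L^1$, and $f^{**}$ is bounded for
$f\in L^\infty$. This proves sufficiency in (a) and (b). For necessity take
$f=t^{-\vartheta}$ and $g=t^{\vartheta-1}$, with $1-1/q<\vartheta<1/p$ in (a) and
$\vartheta=1/p$ in (b).

For (c) let $L(t)=\log(1/t)$ and $\gamma=\alpha/p+\beta/q$. For $1<p<\infty$, a function
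$f\in L^1$ belongs to $L^p(\log L)^{-\alpha}$ if and only if $(f^{**})^pL^{-\alpha}$ is
integrable near $0$, see \cite[Chapter 4, Section 6]{BS}. If $f\in X$ and $g\in Y$ violate
\eqref{eqXY}, then by H\"older's inequality $t^{-1}L^{-\gamma}$ is integrable near $0$, and
thus $\gamma>1$. Conversely, if $\gamma>1$, the functions given near $0$ by
$f=t^{-1/p}L^{(\alpha-\gamma)/p}$ and $g=t^{-1/q}L^{(\beta-\gamma)/q}$ belong to $X$ and
$Y$ and satisfy $tfg=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We apply Theorem \ref{thm2}(i) with $m=n$, $\calA_i=\curl$ and $N=\det$ to the rows
$w_k^i$ of $\nabla\varphi_k$. As in the preceding proof, every subsequence has a further
subsequence along which $\det\nabla\varphi_k$ converges weakly in $L^1$ and $G_k^*\to f$
a.e., with $f$ in $L^n(\log L)^{-1}$ or in $L^{n,r}$. Since $B_k\to0$ in $L^1$, we have
$\omega_i(t)\le tf^{**}(t)$, and hence $\Theta\le\liminf_{t\to0}tf^{**}(t)^n$. In the first
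case this limit inferior is zero because $1/(t\log(1/t))$ is not integrable near $0$. In the
second it is zero because $t^{1/n}f^{**}(t)\to0$.
\end{proof}

\end{document}
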